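\documentclass[10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ep}{\varepsilon}
\newcommand{\An}{\mathsf{A_n}}
\newcommand{\Bn}{\mathsf{B_n}}
\newcommand{\Cn}{\mathsf{C_n}}
\newcommand{\Dn}{\mathsf{D_n}}

\begin{document}

\title[Path formulas for $F$-polynomials]{A Short Proof of the Path Formulas for $F$-polynomials in Classical Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
S.-W.~Yang expressed the $F$-polynomials of classical type, for any acyclic initial seed, as positive sums over families of disjoint paths. We give a short proof, in which signs are ruled out by inspecting one column of the graph.
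\end{abstract}

\subjclass[2020]{Primary 13F60}

\maketitle
\tableofcontents

\section{Introduction and main results}
\label{sec:intro}

A cluster variable is determined, for every choice of coefficients, by its $\mathbf g$-vector and its $F$-polynomial~\cite{ca4}. In finite type, with an acyclic initial seed, Yang and Zelevinsky~\cite{yz} described both in terms of the corresponding Lie group.

Let $G$ be a simply connected simple complex group of rank $n$, with Chevalley generators $e_i,h_i,f_i$, simple roots $\alpha_i$, fundamental weights $\omega_i$ and Weyl group $W$. Put $a_{ij}=\alpha_j(h_i)$, $x_i(t)=\exp(te_i)$ and $x_{\ov i}(t)=\exp(tf_i)$. Fix a Coxeter element $c$ together with a reduced word $c=s_{i_1}\cdots s_{i_n}$. The exchange matrix $B(c)$ has entries $b_{ij}=-a_{ij}$ and $b_{ji}=a_{ji}$ whenever $s_i$ precedes $s_j$. Every acyclic exchange matrix of the type of $G$ has this form.

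By \cite[Theorems~1.4, 1.10 and~1.12]{yz}, the cluster variables are labeled by their $\mathbf g$-vectors $\gamma=c^m\omega_k$, where $k\in[1,n]$ and $0\le m\le h(k;c)$, and their $F$-polynomials are
\begin{equation}
\label{eq:minor}
F_\gamma(t)=\Delta_{\gamma,\gamma}(x_c(t)),\qquad
x_c(t)=x_{\ov{i_1}}(1)\cdots x_{\ov{i_n}}(1)\,x_{i_n}(t_{i_n})\cdots x_{i_1}(t_{i_1}).
\end{equation}
Here $h(k;c)$ is the least $m>0$ for which $c^m\omega_k$ is antidominant, and $\Delta_{\gamma,\gamma}$ is a generalized minor (see Section~\ref{sec:proofs}). Starting from~\eqref{eq:minor}, Yang proved the following theorem.

\begin{thm}[{\cite[Theorem~1.1]{yang}}]
\label{th:main}
For every acyclic initial seed of type $\An$, $\Dn$, $\Bn$ or $\Cn$, the $F$-polynomials are the path sums of Propositions~\ref{pr:A}, \ref{pr:D}, \ref{pr:B} and~\ref{pr:C}. Each summand is a monomial with a positive integer coefficient.
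\end{thm}

Other descriptions of these polynomials are known for bipartite seeds~\cite{yga,ca4}, for surfaces~\cite{msw}, for acyclic seeds of classical type~\cite{tran}, and through dimers in type $\Dn$~\cite{mw}. Positivity is now known for all skew-symmetrizable cluster algebras~\cite{ghkk}. Izosimov~\cite{izosimov} has given planar network models for the groups of types $\Bn$ and $\Cn$, leaving type $\Dn$ open. We use none of these results.

The obstacle between~\eqref{eq:minor} and Theorem~\ref{th:main} is that the graph of type $\Dn$ is not planar, so that its minors are \emph{signed} path sums. The proof in~\cite{yang} follows two crossing paths through the whole graph, classifies the families with exactly one crossing, and then excludes them. We avoid this classification. The two middle levels can be drawn in either order, and we choose the order in which the paths meet the nonplanar part before any other diagonal edge touches those levels. One column of vertices then shows that no crossing occurs (Lemma~\ref{lem:return}), and all four types can be treated together.

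We keep from~\cite{yang} the use of vector and spin representations, the argument about level $0$ in type $\Bn$, and the observation that $c$ has a $2$-cycle in type $\Dn$; all are proved or stated in full below. That crossings are altogether absent is remarked in~\cite{yang} without a detailed proof. Section~\ref{sec:proofs} derives the theorem from~\eqref{eq:minor}. A reader who prefers not to quote~\eqref{eq:minor} will find a direct proof in the appendix.

\medskip
\textbf{The graphs.}
In each type we specify a list of \emph{levels}, from bottom to top, and \emph{chips} $X_i(t)$ for $i\in[1,n]$. A chip has two columns of vertices indexed by the levels, and its edges run from the right column to the left one. It has a horizontal edge $a\to a$ of weight $1$ on every level, and the \emph{diagonal} edges listed below. The mirror chip $X_{\ov i}(t)$ has an edge $b\to a$, of the same weight, for each edge $a\to b$ of $X_i(t)$. The graph $\Gamma$ is obtained by gluing
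\[
X_{\ov{i_1}}(1),\ \dots,\ X_{\ov{i_n}}(1),\ X_{i_n}(t_{i_n}),\ \dots,\ X_{i_1}(t_{i_1})
\]
from left to right. Thus a path starts at a source on the right, passes through $X_{i_1},\dots,X_{i_n}$, and then passes through their mirror images in the opposite order.

For a set $I$ of levels, an \emph{$I$-family} is a collection of vertex-disjoint paths joining the sources labeled by $I$ to the sinks labeled by $I$, in any order. Its weight is the product of the weights of its edges. It is \emph{bundled} if, in each chip, it uses all of the diagonal edges or none. Let $P(\Gamma,I)$ be the sum of the weights of all $I$-families, and let $S(\Gamma,I)$ be the sum of the square roots of the weights of the bundled ones.

The group $W$ permutes the levels. Outside type $\An$ this action commutes with the involution $a\mapsto\ov a$, where $\ov 0=0$. In these types, for $i<n$, we have $s_i=(i,i+1)(\ov i,\ov{i+1})$, and $X_i(t)$ has the diagonal edges $i+1\to i$ and $\ov i\to\ov{i+1}$, both of weight $t$.

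\medskip
\textbf{Type $\An$:}
The levels of $\Gamma(\An,c)$ are $1,\dots,n+1$. For every $i$ we have $s_i=(i,i+1)$, and $X_i(t)$ has one diagonal edge $i+1\to i$, of weight $t$.

\begin{prop}
\label{pr:A}
For all $k$, $F_{c^m\omega_k}=P(\Gamma(\An,c),\,c^m[1,k])$.
\end{prop}

\textbf{Type $\Dn$} ($n\ge4$)\textbf{:}
The levels of $\Gamma(\Dn,c)$ are $1,\dots,n,\ov n,\dots,\ov1$, and $s_n=(n-1,\ov n)(n,\ov{n-1})$. The diagonal edges of $X_n(t)$ are $\ov n\to n-1$ and $\ov{n-1}\to n$, both of weight $t$.

\begin{prop}
\label{pr:D}
With $\Gamma=\Gamma(\Dn,c)$:
\begin{enumerate}
\item $F_{c^m\omega_k}=P(\Gamma,\,c^m[1,k])$ for $k\le n-2$;
\item $F_{c^m\omega_{n-1}}=S(\Gamma,\,c^m\{1,\dots,n-1,\ov n\})$;
\item $F_{c^m\omega_n}=S(\Gamma,\,c^m[1,n])$.
\end{enumerate}
\end{prop}

\begin{example}
In type $\mathsf{D_4}$ take $c=s_4s_2s_3s_1$, so that $c^2[1,2]=\{\ov4,\ov2\}$. In the middle column, the path from $\ov4$ is on level $\ov4$, $3$, $2$ or $1$, and the path from $\ov2$ is on level $\ov2$, $\ov3$ or $\ov4$. Each choice of two different levels gives one family, so
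\[
F_{c^2\omega_2}=(1+t_4+t_2t_4+t_1t_2t_4)(1+t_2+t_2t_3)-t_2t_3 .
\]
\end{example}

\textbf{Type $\Bn$} ($n\ge2$)\textbf{:}
Here $s_n=(n,\ov n)$, and there are two graphs. The levels of $\Gamma(\Bn,c)$ are $1,\dots,n,0,\ov n,\dots,\ov1$. Its chip $X_n(t)$ has diagonal edges $\ov n\to0$ and $0\to n$ of weight $\sqrt2\,t$, and $\ov n\to n$ of weight $t^2$. The graph $\Gamma_{\mathrm S}(\Bn,c)$ is obtained by deleting level $0$ and all edges incident to it.

\begin{prop}
\label{pr:B}
In type $\Bn$:
\begin{enumerate}
\item $F_{c^m\omega_k}=P(\Gamma(\Bn,c),\,c^m[1,k])$ for $k\le n-1$;
\item $F_{c^m\omega_n}=S(\Gamma_{\mathrm S}(\Bn,c),\,c^m[1,n])$.
\end{enumerate}
\end{prop}

\textbf{Type $\Cn$} ($n\ge2$)\textbf{:}
The levels of $\Gamma(\Cn,c)$ are $1,\dots,n,\ov n,\dots,\ov1$, and $s_n=(n,\ov n)$. The only diagonal edge of $X_n(t)$ is $\ov n\to n$, of weight $t$.

\begin{prop}
\label{pr:C}
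For all $k$, $F_{c^m\omega_k}=P(\Gamma(\Cn,c),\,c^m[1,k])$.
\end{prop}

\section{Proofs of the main results}
\label{sec:proofs}

For $\gamma\in W\omega_k$, the weight space of weight $\gamma$ in the fundamental representation $V_{\omega_k}$ is a line $\mathbb Cv$. The generalized minor $\Delta_{\gamma,\gamma}$ of~\cite{fz} is characterized by the property that the component of $xv$ of weight $\gamma$ is $\Delta_{\gamma,\gamma}(x)\,v$.

We use the usual coordinates $\ep_a$, with $\ep_{\ov a}=-\ep_a$. Thus $\alpha_i=\ep_i-\ep_{i+1}$, except that $\alpha_n$ is $\ep_{n-1}+\ep_n$, $\ep_n$, $2\ep_n$ in types $\Dn$, $\Bn$, $\Cn$ respectively. We need the following textbook facts (see \cite[Chapter~8]{hk} and~\cite{green}).
\begin{itemize}
\item The vector representation $V$ has a basis $v_a$ indexed by the levels, with $v_a$ of weight $\ep_a$.
\item The spin representations are $V_{\omega_n}$ in type $\Bn$ and $V_{\omega_{n-1}}$, $V_{\omega_n}$ in type $\Dn$. They have bases $v_T$, with $v_T$ of weight $\frac12\sum_{a\in T}\ep_a$, where $T$ consists of one element from each pair $\{j,\ov j\}$, $j\in[1,n]$. In type $\Dn$ the number of barred elements of $T$ is odd for $\omega_{n-1}$ and even for $\omega_n$.
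\item These bases can be normalized so that $e_i$ sends the basis vector of weight $\mu$ to the one of weight $\mu+\alpha_i$, or to $0$ if there is none, and $f_i$ is the transpose of $e_i$. The one exception is that $e_n$ and $f_n$ carry a factor $\sqrt2$ on $V$ in type $\Bn$.
\item If $V_{\omega_k}$ is not a spin representation, it is the submodule of $\bigwedge^kV$ generated by the highest weight vector $v_1\wedge\dots\wedge v_k$.
\end{itemize}

\begin{lem}
\label{lem:return}
Let $\Gamma$ be $\Gamma(\An,c)$, $\Gamma(\Dn,c)$, $\Gamma(\Bn,c)$ or $\Gamma(\Cn,c)$, and let $I=c^m[1,k]$, with $k\le n-2$ in type $\Dn$. Then every path of an $I$-family ends on the level on which it starts.
\end{lem}

\begin{proof}
In type $\Dn$, exchanging the names of the levels $n$ and $\ov n$ exchanges $X_{n-1}$ with $X_n$ and $s_{n-1}$ with $s_n$. It fixes the other chips and reflections, as well as $[1,k]$. The assertion does not involve the order of the levels, so in this type \emph{we may assume that $s_n$ precedes $s_{n-1}$ in $c$.}

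We show that the paths keep their vertical order. Reflection in the middle column, with arrows reversed, takes $I$-families to $I$-families, so it is enough to consider the right half of $\Gamma$. There each edge descends by $0$, $1$ or $2$ levels. Two disjoint paths can therefore change order only if one descends by two levels while the other runs along the level skipped. This settles types $\An$ and $\Cn$. In the other types it leaves only the chip $X_n$.

Let $J$ be the set of levels on which the family enters $X_n$. Call a level \emph{untouched} if it meets no diagonal edge of an earlier chip. An untouched level lies in $J$ only if it lies in $I$.

\emph{Type $\Dn$.} A change of order requires $\{n,\ov n\}\subseteq J$ or $\{\ov n,\ov{n-1}\}\subseteq J$. The first is impossible, since $n$ and $\ov n$ are untouched and $I$ contains no pair $\{a,\ov a\}$. For the second, write $c=w_1s_nw_2s_{n-1}w_3$, and note that $s_1,\dots,s_{n-3}$ fix $n-1$ and $n$, while $s_{n-2}$ fixes $n$.
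\begin{itemize}
\item If $s_{n-2}$ does not occur in $w_2$, then $c(n)=\ov n$. Put $r=n$.
\item If $s_{n-2}$ occurs in $w_2$, then $c(n-1)=\ov{n-1}$, and $X_{n-2}$ comes after $X_n$. Put $r=n-1$.
\end{itemize}
In both cases $\ov r$ is untouched, and $\{r,\ov r\}$ is a $c$-stable set disjoint from $[1,k]$, hence from $I$. So $\ov r\notin J$.

\emph{Type $\Bn$.} A change of order requires $0\in J$. But $0$ is untouched and $0\notin I$.
\end{proof}

\textbf{Proof of Propositions~\ref{pr:A}, \ref{pr:D}(1), \ref{pr:B}(1) and~\ref{pr:C}:}
On $V$ we have $x_i(t)=1+te_i$, except that $x_n(t)$ in type $\Bn$ has the further term $t^2e_n^2/2$, which sends $v_{\ov n}$ to $t^2v_n$. So the $(b,a)$ entry of $x_i(t)$ is the weight of the edge $a\to b$ of $X_i(t)$, or $0$ if there is no such edge. By transposition the same holds for $x_{\ov i}(t)$ and $X_{\ov i}(t)$. Hence the $(b,a)$ entry of $x_c(t)$ is the total weight of the paths in $\Gamma$ from source $a$ to sink $b$.

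Let $I=c^m[1,k]$. The vector $\bigwedge_{a\in I}v_a$ spans the line of weight $c^m\omega_k$ in $V_{\omega_k}$. By~\eqref{eq:minor}, $F_{c^m\omega_k}$ is therefore the minor of $x_c(t)$ with rows and columns $I$. The Lindstr\"om--Gessel--Viennot lemma~\cite{lindstrom,gv}, valid in any finite acyclic directed graph, says that this minor is the sum of the weights of the $I$-families, each multiplied by the sign of the permutation of $I$ that it induces. By Lemma~\ref{lem:return}, that permutation is always the identity. \qed

\medskip
\textbf{Proof of Propositions~\ref{pr:D}(2), \ref{pr:D}(3) and~\ref{pr:B}(2):}
Let $\Gamma$ be $\Gamma(\Dn,c)$ or $\Gamma_{\mathrm S}(\Bn,c)$, and let $D$ be the set of tails of the diagonal edges of $X_i(t)$. Their heads form the set $\ov D$, the product of their weights is $t^2$, and $\alpha_i=-\sum_{a\in D}\ep_a$. Hence, in a spin representation,
\[
x_i(t)\,v_T=
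\begin{cases}
v_T+t\,v_{(T\setminus D)\cup\ov D}&\text{if }D\subseteq T,\\
v_T&\text{otherwise.}
\end{cases}
\]
A bundled family entering $X_i(t)$ on the levels $T$ has exactly the same options. It can stay on $T$, with weight $1$. If $D\subseteq T$, it can also move to $(T\setminus D)\cup\ov D$, with weight $t^2$; no two paths collide, because then $T\cap\ov D=\emptyset$. The same holds for $x_{\ov i}(t)$ and $X_{\ov i}(t)$, with $D$ and $\ov D$ exchanged.

Multiplying over the chips shows that the coefficient of $v_T$ in $x_c(t)v_T$ is $S(\Gamma,T)$. The weight $\omega_n$ corresponds to $T=[1,n]$, and $\omega_{n-1}$ in type $\Dn$ to $T=\{1,\dots,n-1,\ov n\}$. The three formulas now follow from~\eqref{eq:minor}. \qed

\medskip
\textbf{Proof of Theorem~\ref{th:main}:}
Only the last sentence remains. A summand of $S(\Gamma,I)$ is a product of variables $t_i$. A summand of $P(\Gamma,I)$ is such a product times a power of $\sqrt2$. The exponent is even, because a path that enters level $0$ must leave it. \qed

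\appendix
\section{A direct proof of the minor formula}

We derive~\eqref{eq:minor} from the mutation rule, without double Bruhat cells. Induction by rotating $c$ goes back to~\cite{bgp} and is used throughout~\cite{yz}. Comparing minors across one rotation is the method of Rupel, Stella and Williams~\cite{rsw}, who carry it out on double Bruhat cells.

For $\gamma\in W\omega_k$ put $\Phi^c_\gamma(t)=\Delta_{\gamma,\gamma}(x_c(t))$. This polynomial has constant term $1$, and $\Phi^c_{\omega_k}=1$. Renumber so that $c=s_1\cdots s_n$, and set
\[
c'=s_2\cdots s_ns_1,\qquad q=1+t_1^{-1},\qquad t_1'=t_1^{-1},\qquad t'_j=t_jq^{a_{1j}}\quad(j\ne1).
\]

\begin{lem}
\label{lem:rotate}
If $d=-\gamma(h_1)\ge0$ and $\delta=s_1\gamma$, then $\Phi^c_\gamma(t)=(1+t_1)^d\,\Phi^{c'}_\delta(t')$.
\end{lem}

\begin{proof}
Write $x_c(t)=x_{\ov1}(1)\,M\,x_1(t_1)$ and $u=(1+t_1)^{-1}$. Multiplying $2\times2$ matrices gives $x_{\ov1}(1)x_1(t_1')=x_1(u)x_{\ov1}(q)q^{-h_1}$. For $j\ne1$, $x_1$ commutes with $x_{\ov j}$, $x_{\ov1}$ commutes with $x_j$, and $q^{-h_1}x_j(t_j')=x_j(t_j)q^{-h_1}$. Therefore
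\[
x_{c'}(t')=x_1(u)\,M\,x_{\ov1}(q)\,q^{-h_1}.
\]
A vector of weight $\delta$ is killed by $e_1$. Under the first $\SL_2$ it generates a copy of the binary forms of degree $d$, with $\xi^{d-p}\eta^p$ of weight $\delta-p\alpha_1$. Here $x_1(s)$ acts by $\eta\mapsto s\xi+\eta$, and $x_{\ov1}(s)$ by $\xi\mapsto\xi+s\eta$. Choose a projection $\pi$ onto this copy that commutes with this $\SL_2$ and with the maximal torus. Since $M$ changes weights only by combinations of $\alpha_2,\dots,\alpha_n$, the operator $\pi M$ multiplies $\xi^{d-p}\eta^p$ by a scalar $m_p$. Taking the diagonal coefficients at $\eta^d$ and $\xi^d$, we get
\[
\Phi^c_\gamma(t)=\sum_p\binom dp\,m_p\,t_1^{d-p},\qquad
\Phi^{c'}_\delta(t')=q^{-d}\sum_p\binom dp\,m_p\,(uq)^p .
\]
Since $uq=t_1^{-1}$ and $qt_1=1+t_1$, the lemma follows.
\end{proof}

\textbf{Proof of~\eqref{eq:minor}:}
Let $(z,y,B(c))$ be a seed with coefficients in a semifield $\PP$. Put $z^\gamma=\prod_iz_i^{\gamma(h_i)}$ and $\hat y_j=y_j\prod_iz_i^{b_{ij}}$. Mutation at $1$ gives a seed $(z',y',B(c'))$. By the exchange relation, $z_1'\in\PP\,z^{s_1\omega_1}(1+\hat y_1)$. By \cite[Proposition~3.9]{ca4}, $\hat y'$ is obtained from $\hat y$ as $t'$ is from $t$. So, in the situation of Lemma~\ref{lem:rotate},
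\begin{equation}
\label{eq:coset}
\PP\,z^\gamma\,\Phi^c_\gamma(\hat y)=\PP\,(z')^{\delta}\,\Phi^{c'}_\delta(\hat y').
\end{equation}

We claim that the left side contains a cluster variable whenever $\beta=c^{-1}\gamma-\gamma$ is a positive root. Use induction on the number of reflections $s_1,s_2,\dots,s_n,s_1,\dots$ that must be applied in turn to make $\beta$ negative. This number is finite because the $c$-orbit of $\beta$ sums to zero. The coefficient of $\alpha_1$ in $\beta$ is $-\gamma(h_1)$, so~\eqref{eq:coset} applies. Also $(c')^{-1}\delta-\delta=s_1\beta$. If $\beta\ne\alpha_1$, the right side of~\eqref{eq:coset} contains a cluster variable by induction. If $\beta=\alpha_1$, then $s_1\beta=(c')^{-1}\omega_1-\omega_1$. A Coxeter element fixes no nonzero vector, so $\delta=\omega_1$, and the right side contains $z_1'$. This proves the claim.

Now take principal coefficients. The cluster variable just found equals $z^{\mathbf g}F(\hat y)$, where $\mathbf g$ is its $\mathbf g$-vector and its $F$-polynomial $F$ is divisible by no variable \cite[Corollary~6.3 and Proposition~5.2]{ca4}. Setting all $z_i=1$ shows that $F/\Phi^c_\gamma$ is a Laurent monomial with coefficient $1$. As $\Phi^c_\gamma(0)=1$, we get $F=\Phi^c_\gamma$, and then $\mathbf g=\gamma$.

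Finally we use two facts about root systems \cite[Propositions~1.3 and~1.7, Lemma~2.1]{yz}: $c^{m-1}\omega_k-c^m\omega_k$ is a positive root for $1\le m\le h(k;c)$, and $\sum_kh(k;c)$ is the number $N$ of positive roots. Together with the initial cluster, we have thus found $n+N$ cluster variables, with distinct $\mathbf g$-vectors $c^m\omega_k$, that satisfy~\eqref{eq:minor}. By \cite[Theorem~1.9]{ca2} there are exactly $n+N$ cluster variables. \qed

\end{document}
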